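# Linearization of infinite-dimensional Hamiltonian systems with the loss of exactly one derivative

Claude

*Autonomous unpublished manuscript*

**Abstract.** Procesi and Stolovitch proved that a formally linearizable Hamiltonian of Schrödinger type with Diophantine frequencies is analytically linearizable. Their theorem holds in Gevrey spaces and loses infinitely many derivatives. We prove that, for almost every frequency vector, the same conclusion holds with the loss of one derivative, in Sobolev spaces and in all other weighted $\ell^2$ spaces. We also prove that no smaller loss is possible. For every Diophantine frequency vector, we reduce the Gevrey loss to a factor $\exp(90\log^2\langle j\rangle)$ in the weight.

## 1. Introduction

### 1.1. Setting

Put $\langle j\rangle=\max(1,|j|)$. Let $\Lambda$ be the group of finitely supported $\ell\in\mathbb Z^{\mathbb Z}$, with basis $(e_j)$, and set
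$$|\ell|=\sum_j|\ell_j|,\qquad \pi(\ell)=\sum_j j\ell_j,\qquad q(\ell)=\sum_j j^2\ell_j .$$
The monomial $u^\alpha\bar u^\beta$ has *harmonic* $\ell=\alpha-\beta$ and *order* $d=|\alpha|+|\beta|-2$. Let $\mathcal F$ be the space of formal series $F=\sum F_{\alpha\beta}u^\alpha\bar u^\beta$ whose monomials satisfy $d\ge1$ and $\pi(\ell)=0$. Such a series is *real* if $F_{\beta\alpha}=\overline{F_{\alpha\beta}}$. The Poisson bracket is
$$\operatorname{ad}_FG=\{F,G\}=\mathrm i\sum_j(\partial_{u_j}F\,\partial_{\bar u_j}G-\partial_{\bar u_j}F\,\partial_{u_j}G).$$

Give $\Omega=\prod_{j\in\mathbb Z}[j^2-\frac12,j^2+\frac12]$ the product Lebesgue measure $\mathbb P$. For $\omega\in\Omega$ and real $P\in\mathcal F$, consider
$$H=D+P,\qquad D=\sum_j\omega_j|u_j|^2 .$$
We call $H$ *formally linearizable* if $e^{\operatorname{ad}_G}H=D$ for some real $G\in\mathcal F$.

A *weight* is any sequence $w_j\ge1$. It defines a Hilbert space $h_w$ with norm $|u|_w^2=\sum w_j^2|u_j|^2$. The majorant of $F$ is $\hat F(y)=\sum|F_{\alpha\beta}|y^{\alpha+\beta}$. We call $F$ *$w$-regular* if $|\nabla\hat F(y)|_w$ is bounded on $\{y\ge0,\ |y|_w\le r\}$ for some $r>0$. For real $F$ this is the M-regularity of [PS]. We call $P$ **$(\omega,w)$-admissible** if $P$ is real and $w$-regular and $D+P$ is formally linearizable.

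The complexification $E_w$ of $h_w$ consists of pairs $z=(u,\bar u)$ of independent sequences, with norm $|z|_w=|(\max(|u_j|,|\bar u_j|))_j|_w$. We write $B_r$ for its open balls about $0$.

Let $v\ge w$ be a weight. A **linearization of $H$ on $h_v$** is a bounded holomorphic map $\Psi:B_r\subset E_v\to E_v$ with these properties:

- $\Psi$ preserves the real subspace $h_v$, $\Psi(0)=0$ and $d\Psi(0)=\mathrm{Id}$.
- For every small $u\in h_v$, the curve $t\mapsto\Psi((e^{-\mathrm i\omega_jt}u_j)_j)$ solves $\dot u_j=-\mathrm i\,\partial_{\bar u_j}H$ for all $j$.

It is **canonical** if, in addition, $\Psi$ is symplectic and $H\circ\Psi=D$ near $0$.

### 1.2. Known results

In finite dimension, formal linearizability implies analytic linearizability under a Diophantine condition (Rüssmann [R], Bruno [Br]). In infinite dimension one uses Bourgain's condition [B2]: for some $\gamma>0$,
$$|\omega\cdot\ell|\ge\gamma\prod_j(1+\ell_j^2\langle j\rangle^2)^{-1}\qquad(\ell\in\Lambda\setminus\{0\}).\tag{DC}$$
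It holds for almost every $\omega$.

**Theorem (Procesi–Stolovitch [PS]).** *Let $w_j=\langle j\rangle^pe^{s\langle j\rangle^\theta}$ with $p\ge\frac12$, $s>0$ and $0<\theta<1$. Suppose that $\omega$ satisfies (DC) and $P$ is $(\omega,w)$-admissible. Then, for some $s'>s$, the Hamiltonian $H$ is analytically and symplectically conjugate to $D$ near $0$ in the space with weight $\langle j\rangle^pe^{s'\langle j\rangle^\theta}$.*

Their proof takes $s'=2s$. Massetti, Procesi and Stolovitch [MPS] later proved a resonant normal form theorem for holomorphic vector fields that need not be Hamiltonian. It allows any $s'>s$, but is again set in Gevrey spaces. I know of no earlier version of the theorem above in Sobolev spaces, or with a finite loss of derivatives.

Finite regularity is also the obstacle in the related problem of full-dimensional KAM tori for the nonlinear Schrödinger equation. There Cong [C] reached the weights $\exp(c\log^a\langle j\rangle)$ with $a>2$, and Sobolev tori have been constructed on sparse sets of modes [BMP2]. See [TL] for a recent account. We do not treat that problem here.

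### 1.3. New results

**Theorem A (one derivative suffices).** *There is a set $\Omega_*\subset\Omega$ of full measure with the following property. For every $\omega\in\Omega_*$, every weight $w$ and every $(\omega,w)$-admissible $P$, the Hamiltonian $D+P$ has a canonical linearization on $h_v$, where $v_j=\langle j\rangle w_j$.*

The set $\Omega_*$ depends on neither $w$ nor $P$. This is essential, because admissibility depends on $\omega$.

For $w_j=\langle j\rangle^p$ with $p\ge0$, the theorem gives a linearization on the Sobolev space $H^{p+1}(\mathbb T)$. In the setting of [PS] it gives $s'=s$, with $p$ replaced by $p+1$.

**Theorem B (one derivative is necessary).** *For almost every $\omega$ and every unbounded weight $w$, there is an $(\omega,w)$-admissible $P$ with the following property. For every $0\le\delta<1$, the Hamiltonian $D+P$ has no linearization, canonical or not, on the space with weight $\langle j\rangle^\delta w_j$.*

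The third theorem improves [PS] under its own arithmetic hypothesis.

**Theorem C (all Diophantine frequencies).** *Let $\omega\in\Omega$ satisfy (DC), let $w$ be any weight, and let $P$ be $(\omega,w)$-admissible. Then $D+P$ has a canonical linearization on $h_v$ for $v_j=e^{90\log^2\langle j\rangle}w_j$. The same holds for $v_j=e^{\sigma\langle j\rangle^\theta}w_j$, for all $\sigma>0$ and $0<\theta<1$.*

### 1.4. Method

A Newton scheme based on (DC) pays for the worst small divisor at every step, and every step costs derivatives. The proof of Theorem A avoids this by two ideas.

First, we reveal the binary digits of $\omega$ one layer at a time. The $k$-th step of our iteration has a majorant that is independent of $P$ and depends only on the first $k$ digits. The later digits are independent of this majorant, so only a small fraction of it meets a much smaller divisor (Section 4).

Second, terms of harmonic zero gain nothing from randomness. Formal linearizability expresses them through the *later* steps of the iteration. An induction on the order makes this estimate non-circular (Section 5).

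Several tools are borrowed. The majorant norms and the comparison of weights come from [BMP1, PS]. Lemma 5 adapts Bourgain's lattice point count [B1] and his control of the two largest indices [B2]. The preliminary removal of strongly nonresonant terms follows an idea of Koch [K]. Theorem C uses the scheme of [PS] with different weights.

Below, $C$ denotes a constant that may change from line to line. It is absolute unless stated otherwise.

## 2. Preliminaries

### 2.1. Formal series

Orders and harmonics add under the bracket. We use two facts from [PS, Section 2].

**(F1)** A given monomial $\mathfrak m$ occurs in $\{\mathfrak m_1,\mathfrak m_2\}$ for only finitely many pairs of monomials $\mathfrak m_1,\mathfrak m_2\in\mathcal F$.

**(F2)** The maps $e^{\operatorname{ad}_G}$, with $G\in\mathcal F$ real, form a group. This group contains every infinite composition $\cdots e^{\operatorname{ad}_{S_1}}e^{\operatorname{ad}_{S_0}}$ in which $S_k$ is real and has only terms of order at least $2^k$.

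Call $\mathfrak m_1,\mathfrak m_2$ in (F1) *parents* of $\mathfrak m$. The *ancestors* of $\mathfrak m$ are its parents, their parents, and so on. They are finite in number and have lower order than $\mathfrak m$.

We write $F_{\mathfrak m}$ for the coefficient of $\mathfrak m$ in $F$, and $F^{(d)}$, $F^{\le M}$ for the parts of the indicated orders. Let $\Pi_\ell$ be the projection on the harmonic $\ell$, and $\Pi_A=\sum_{\ell\in A}\Pi_\ell$. The operator $\mathcal LF=\{F,D\}$ multiplies $\Pi_\ell F$ by $\mathrm i\,\omega\cdot\ell$.

Suppose $\Pi$ projects on a set of monomials with $\omega\cdot\ell\ne0$, and let $S=-\mathcal L^{-1}\Pi P$. Expanding the exponential gives
$$e^{\operatorname{ad}_S}(D+P)=D+(1-\Pi)P+Q,\qquad Q=\sum_{n\ge1}\frac1{n!}\operatorname{ad}_S^n\Big(P-\frac{\Pi P}{n+1}\Big).\tag{1}$$

**Lemma 1.** *Let $D+P$ be formally linearizable, and let $\mathfrak m$ have harmonic $0$. If the coefficients of $P$ vanish at all ancestors of $\mathfrak m$, then $P_{\mathfrak m}=0$.*

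*Proof.* Write $D+P=e^{\operatorname{ad}_G}D$ and $T=\mathcal LG$. Then $P=\sum_{n\ge0}\operatorname{ad}_G^nT/(n+1)!$. Thus, for every monomial $\mathfrak m'$, the difference $P_{\mathfrak m'}-T_{\mathfrak m'}$ is a linear combination of coefficients of $T$ at ancestors of $\mathfrak m'$. By induction on the order, $T$ vanishes at all ancestors of $\mathfrak m$. Hence $P_{\mathfrak m}=T_{\mathfrak m}$, which is zero because $\Pi_0\mathcal L=0$. ∎

### 2.2. Norms

For homogeneous $F$, put $[F]_w=\sup\{|\nabla\hat F(y)|_w: y\ge0,\ |y|_w\le1\}$. In general, put
$$\|F\|_{r,w}=\sum_{d\ge1}r^d[F^{(d)}]_w,\qquad \|F\|'_{r,w}=\sum_{d\ge1}d\,r^d[F^{(d)}]_w .$$
We omit $w$ when it is fixed. Note that $\|F\|'_{re^{-\delta}}\le\|F\|_r/(e\delta)$.

These norms control each coefficient, increase with the moduli of the coefficients, and are lower semicontinuous under coefficientwise convergence. So they define Banach spaces, projections on sets of monomials are contractions, and the triangle inequality holds for coefficientwise convergent sums.

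A series $F$ is $w$-regular if and only if $\|F\|_{r,w}<\infty$ for some $r>0$. In that case both norms tend to $0$ as $r\to0$.

**Lemma 2.** *For every weight and all $r,\delta>0$,*
$$\|\{F,G\}\|_r\le12\|F\|_r'\|G\|_r',\tag{2}$$
$$\frac1{n!}\|\operatorname{ad}_{S_n}\cdots\operatorname{ad}_{S_1}F\|_{re^{-\delta}}\le\Big(\frac6\delta\Big)^n\|F\|_r\prod_{i=1}^n\|S_i\|_r.\tag{3}$$

*Proof.* Let $F,G$ be homogeneous of orders $d_1,d_2$, and put $f=\nabla\hat F$, $g=\nabla\hat G$. The majorant of $\{F,G\}$ is coefficientwise at most $\sum_jf_jg_j$, whose gradient is $df\cdot g+dg\cdot f$.

On the complex space $h_w$ we have $|f(y)|_w\le[F]\,|y|_w^{d_1+1}$. Cauchy's estimate with radius $1/(d_1+1)$ gives $\|df(y)\|\le e(d_1+1)[F]$ for $|y|_w\le1$. Hence
$$[\{F,G\}]\le e(d_1+d_2+2)[F][G]\le6(d_1+d_2)[F][G].$$
This gives (2). In an $n$-fold bracket of homogeneous terms of total order $d$, the constant is at most $(6d)^n$. Now (3) follows from $(\delta d)^n/n!\le e^{\delta d}$. ∎

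For a monomial $\mathfrak m$ of order $d$, let $n_1\ge\dots\ge n_{d+2}$ be the numbers $\langle j\rangle$ attached to its factors. The condition $\pi(\ell)=0$ gives $n_1\le n_2+\dots+n_{d+2}$.

Call $\chi:[1,\infty)\to[1,\infty)$ a *multiplier* if it is nondecreasing and $\chi(x+y)\le\chi(x)\chi(y)$. Write $\chi w$ for the weight $\chi(\langle j\rangle)w_j$, and put
$$\rho_\chi(\mathfrak m)=\frac{\chi(n_1)}{\prod_{i\ge2}\chi(n_i)}\le1 .$$
For $J>0$, the function $\chi(x)=1+x/J$ is a multiplier. Since $n_1\le(d+1)n_2$, it satisfies
$$\rho_\chi(\mathfrak m)\le(d+1)\prod_{i\ge3}\chi(n_i)^{-1}.\tag{4}$$

**Lemma 3.** *Let $\chi$ be a multiplier, and let $F,G$ be homogeneous of the same order. If $|G_{\mathfrak m}|\rho_\chi(\mathfrak m)\le c|F_{\mathfrak m}|$ for all $\mathfrak m$, then $[G]_{\chi w}\le c[F]_w$. In particular, $\|\cdot\|_{r,\chi w}\le\|\cdot\|_{r,w}$.*

*Proof.* Substituting $y_j=x_j/w_j$ shows that $[F]_w$ is the supremum, over $x\ge0$ in the unit ball of $\ell^2$, of the $\ell^2$ norm of
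$$\Big(\sum_{\alpha,\beta}|F_{\alpha\beta}|(\alpha_j+\beta_j)\,w_j^2\,w^{-\alpha-\beta}\,x^{\alpha+\beta-e_j}\Big)_j.$$
Replacing $w$ by $\chi w$ multiplies each nonzero term by $\chi(\langle j\rangle)^2/\prod_i\chi(n_i)\le\rho_\chi(\mathfrak m)$. ∎

### 2.3. From series to maps

**Lemma 4.** *Let $v$ be a weight with $v_j\ge\langle j\rangle$.*

*(a) Let $S_k,P_k$ $(k\ge0)$ be real series of finite norm $\|\cdot\|_{r,v}$, with $D+P_{k+1}=e^{\operatorname{ad}_{S_k}}(D+P_k)$. Suppose that $\sum\|S_k\|_{r,v}<\infty$ and $\|P_k-P_\infty\|_{r,v}\to0$. Then there is a bounded holomorphic symplectic map $\Psi$ on a ball of $E_v$, real and tangent to the identity at $0$, such that $(D+P_0)\circ\Psi=D+P_\infty$.*

*(b) If $P$ is real and $v$-regular, and a map of this kind satisfies $(D+P)\circ\Psi=D$, then it is a canonical linearization.*

*Proof.* (a) The assumption on $v$ makes $D$ a bounded quadratic form on $E_v$. The $P_k$ are holomorphic on $B_r$. Put $s_k=\|S_k\|_{r,v}$ and $s=\sum s_k$.

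The vector field $X_k=(-\mathrm i\partial_{\bar u}S_k,\mathrm i\partial_uS_k)$ is holomorphic on $B_r$, vanishes to second order at $0$, and satisfies $|X_k(z)|_v\le s_k|z|_v$. Its time-one map $\Phi_k$ is therefore defined on $B_{re^{-s_k}}$. It is real, symplectic and tangent to the identity, and
$$|\Phi_k(z)|_v\le e^{s_k}|z|_v,\qquad|\Phi_k(z)-z|_v\le rs_k .$$
By Taylor's formula in time, $(D+P_k)\circ\Phi_k$ and $D+P_{k+1}$ have the same Taylor series at $0$, so they coincide.

The maps $\Psi_k=\Phi_0\circ\dots\circ\Phi_{k-1}$ send $B_{re^{-s}}$ into $B_r$. By Cauchy's estimate they are uniformly Lipschitz on $B_{re^{-s}/2}$. Hence $\Psi_{k+1}-\Psi_k=O(s_k)$ uniformly on $B_{re^{-2s}/2}$. The maps converge there, their derivatives converge locally uniformly, and the limit has the stated properties.

(b) Let $\varpi=\mathrm i\sum du_j\wedge d\bar u_j$. A finitely supported linear orbit $z(t)$ is $C^1$ and satisfies $\varpi(\dot z,\cdot)=dD(z)$. Near $0$, the operator $d\Psi$ is symplectic and invertible. So $\zeta=\Psi(z)$ satisfies $\varpi(\dot\zeta,\cdot)=dH(\zeta)$, which is Hamilton's equation. For general $u$, use density and pass to the limit in the integral form of each coordinate equation. ∎

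## 3. Counting harmonics

Let $\ell\ne0$ and $\pi(\ell)=0$. Write
$$\ell=\sum_{i=1}^L\varsigma_ie_{m_i},\qquad L=|\ell|,\quad\varsigma_i=\pm1,\quad|m_1|\ge\dots\ge|m_L|,$$
breaking ties by a fixed rule. Equal indices carry equal signs. Put $\langle m_i\rangle=1$ for $i>L$, and let $\ell'=\sum_{i=4}^L\varsigma_ie_{m_i}$. Every monomial with harmonic $\ell$ satisfies $n_i\ge\langle m_i\rangle$.

**Lemma 5.** *Put $W=(L+|q(\ell)|)^2\langle m_4\rangle^2$. Then $\langle m_1\rangle\le CW$. At most $CW^{1/8}$ harmonics share given values of $L$, $q(\ell)$ and $\ell'$.*

*Proof.* If $L=1$, then $\ell=\pm e_0$. If $L=2$, then $\ell=\pm(e_m+e_{-m})$ and $|q(\ell)|=2m^2$. Both cases are clear.

Let $L\ge3$. The data determine $a=\sum_{i\le3}\varsigma_im_i$ and $b=\sum_{i\le3}\varsigma_im_i^2$, and $a^2,|b|\le W$. Up to a global sign and a relabelling of $m_1,m_2,m_3$ as $x,y,z$, there are two cases.

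*Mixed signs.* Here $a=x-y+z$ and $b=x^2-y^2+z^2$, with $x\ne y$ and $z\ne y$. Then
$$a^2-b=2(x-y)(z-y)\ne0 .$$
So $x-y$ and $z-y$ are complementary divisors of a given nonzero integer of modulus at most $W$. Together with $a$ they determine $x,y,z$, which are $O(W)$.

*Equal signs.* Here $a=x+y+z$ and $b=x^2+y^2+z^2$, so $|m_1|\le\sqrt W$. With $X=x-y$ and $Y=y-z$,
$$3b-a^2=2(X^2+XY+Y^2).$$
The numbers $X,Y,a$ determine $x,y,z$. The form $X^2+XY+Y^2$ represents $0$ once, and represents $n\ge1$ at most $6\tau(n)$ times, where $\tau$ is the divisor function.

In both cases the bound $\tau(n)\le Cn^{1/8}$ finishes the proof. ∎

For $\ell\neq0$ with $\pi(\ell)=0$, define
$$\psi(\ell)=64^{-|\ell|-|q(\ell)|}\prod_{i\ge3}\langle m_i\rangle^{-1},$$
and put $\psi=0$ elsewhere on $\Lambda$. Also define $\kappa(0)=0$ and
$$\kappa(\ell)=|\ell|+\log\max\{\langle j\rangle:\ell_j\ne0\}\qquad(\ell\ne0).$$
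The function $\kappa$ is subadditive on $\Lambda$.

**Lemma 6.** $\sum_\ell\psi(\ell)e^{\kappa(\ell)/8}<\infty$.

*Proof.* Put $\mu=\langle m_4\rangle$. This is a function of $\ell'$, and $\mu\le\langle m_3\rangle$. By Lemma 5, the harmonics with given $(L,q,\ell')$ contribute at most
$$C\,W^{1/4}e^{L/8}\,64^{-L-|q|}\,\mu^{-1}\prod_j\langle j\rangle^{-|\ell'_j|}.$$
Use $W^{1/4}=(L+|q|)^{1/2}\mu^{1/2}$ and $64^{-L}\le2^{-L}32^{-|\ell'|}$, and sum over $L$ and $q$. The total is at most
$$C\sum_{\ell'}\mu^{-1/2}\prod_j(32\langle j\rangle)^{-|\ell'_j|}.$$
The terms with $2^n\le\mu<2^{n+1}$ contribute at most
$$C\,2^{-n/2}\prod_{|j|<2^{n+1}}\Big(1+\frac1{8\langle j\rangle}\Big)\le C\,2^{-n/4},$$
which is summable in $n$. ∎

## 4. The set of good frequencies

Divide each interval $[j^2-\frac12,j^2+\frac12]$ into $2^k$ equal parts, and let $\omega_j^{(k)}$ be the midpoint of the part containing $\omega_j$. We discard the null set on which this is ambiguous. The $\sigma$-algebras $\mathcal B_k$ generated by $\omega^{(k)}$ increase with $k$, and $\mathcal B_0$ is trivial.

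Split $\Lambda\setminus\{0\}$ into
$$N_k=\{\ell:|\omega^{(k)}\cdot\ell|>2^{-k}|\ell|\},\qquad R_k=\{\ell\ne0:|\omega^{(k)}\cdot\ell|\le2^{-k}|\ell|\}.$$
Since $|\omega_j-\omega_j^{(k)}|\le2^{-k-1}$,
$$|\omega\cdot\ell|\ge2^{-k-1}\ \text{ on }N_k,\qquad|\omega\cdot\ell|\le\tfrac32\,2^{-k}|\ell|\ \text{ on }R_k.\tag{5}$$

Given $\mathcal B_k$, the $\omega_j$ are independent and uniform on intervals of length $2^{-k}$. Fix all of them except one with $\ell_j\ne0$. By (5), the condition $\ell\in R_n$ confines that coordinate to an interval of length at most $3|\ell|2^{-n}$. Therefore
$$\mathbb P(\ell\in R_n\mid\mathcal B_k)\le3|\ell|\,2^{k-n}.\tag{6}$$

For $\varepsilon>0$ and $k\ge1$, put
$$a_k=\varepsilon2^{-k}k^{-6},\qquad b_k=96\,\varepsilon^22^{-k}k^{-10},\qquad K_k=12k^22^k .$$
Define random functions $\Lambda\to[0,\infty]$ by $f_1=g_0=\varepsilon^2\psi$ and, for $k\ge1$,
$$p_k=f_k+a_k\mathbf 1_{\{0\}},\qquad g_k=\sum_{n\ge1}K_k^n\,p_k^{*(n+1)},\qquad f_{k+1}=\mathbf 1_{R_k}f_k+\mathbf 1_{\Lambda\setminus\{0\}}\,g_k.\tag{7}$$
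Here $*$ is convolution on $\Lambda$, and $0\cdot\infty=0$. The functions $f_k$ and $g_k$ are $\mathcal B_k$-measurable. They involve no Hamiltonian and no weight.

**Proposition 7.** *Almost every $\omega$ has the following two properties.*

*(i) Each $\ell\ne0$ belongs to $N_k$ for all large $k$.*

*(ii) There are arbitrarily small $\varepsilon>0$ such that $\sum_\ell f_k(\ell)\le a_k$ and $\sum_\ell g_k(\ell)\le b_k$ for all $k\ge1$.*

We let $\Omega_*$ be the set of these $\omega$.

*Proof.* **Step 1: a crude arithmetic bound.** For $x\ge1$, there are at most $(4e^x+3)^x\le e^{3x^2}$ vectors with $\kappa(\ell)\le x$. By (6) with $k=0$, the probability that $R_n$ contains a vector with $\kappa(\ell)\le\sqrt n/3$ is at most $e^{n/3}\sqrt n\,2^{-n}$. This is summable in $n$. Also $\kappa\ge1$ on $\Lambda\setminus\{0\}$.

By the Borel–Cantelli lemma, almost every $\omega$ therefore belongs, for some rational $c>0$, to the event
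$$\mathcal G_c=\{\kappa(\ell)\ge c\sqrt n\ \text{ for all }n\ge2\text{ and }\ell\in R_{n-1}\}.$$
Property (i) holds on $\mathcal G_c$. We now fix $c$. In the rest of this proof $C$ may depend on $c$, and $\varepsilon$ is small.

**Step 2: the nonlinear terms.** Put
$$\sigma_k=\tfrac18(k+1)^{-1/4},\qquad|f|_k=\sum_\ell f(\ell)e^{\sigma_k\kappa(\ell)} .$$
Subadditivity of $\kappa$ gives $|f*g|_k\le|f|_k|g|_k$.

For $k\ge1$, let $\mathcal E_k\in\mathcal B_k$ be the event $|f_k|_k\le a_k$. On it we have $|p_k|_k\le2a_k$. Since $2K_ka_k\le24\varepsilon\le\frac12$,
$$|g_k|_k\le8K_ka_k^2=b_k\qquad\text{on }\mathcal E_k.\tag{8}$$
Put $\mathcal E_0=\Omega$ and $b_0=|g_0|_0$. Lemma 6 gives $b_0\le C\varepsilon^2$.

**Step 3: a first moment estimate.** For $n\ge2$, the recursion (7) gives
$$f_n\le\mathbf 1_{R_{n-1}}\sum_{k=0}^{n-2}g_k+g_{n-1}.\tag{9}$$
Define
$$X_n=\sum_{k=0}^{n-2}\mathbf 1_{\mathcal E_k}\sum_{\kappa(\ell)\ge c\sqrt n}\mathbf 1_{R_{n-1}}(\ell)\,g_k(\ell)\,e^{\sigma_n\kappa(\ell)} .$$
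In the $k$-th term, condition on $\mathcal B_k$. By (6), (8) and $|\ell|\le\kappa(\ell)$,
$$\mathbb EX_n\le6\cdot2^{-n}\sum_{k=0}^{n-2}2^kb_k\,\sup_{x\ge c\sqrt n}xe^{-(\sigma_k-\sigma_n)x}.$$

If $k\le n/2$, then $\sigma_k-\sigma_n\ge n^{-1/4}/C$. The supremum is then at most $Cn^{1/4}e^{-n^{1/4}/C}\le Cn^{-8}$. Moreover $\sum_k2^kb_k\le C\varepsilon^2$.

If $n/2<k\le n-2$, then $\sigma_k-\sigma_n\ge n^{-5/4}/C$. The supremum is then at most $Cn^{5/4}$. Moreover $\sum_{k>n/2}2^kb_k\le C\varepsilon^2n^{-9}$.

Hence $\mathbb EX_n\le C\varepsilon^22^{-n}n^{-31/4}$. By Markov's inequality,
$$\mathbb P(X_n>a_n/2\text{ for some }n\ge2)\le C\varepsilon\sum_nn^{-7/4}\le C\varepsilon .$$

**Step 4: induction.** Suppose that $\omega\in\mathcal G_c$ and that $X_n\le a_n/2$ for all $n\ge2$. The event $\mathcal E_1$ holds because $b_0\le a_1$. If $\mathcal E_1,\dots,\mathcal E_{n-1}$ hold, then (8), (9) and the definition of $\mathcal G_c$ give
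$$|f_n|_n\le X_n+b_{n-1}\le a_n/2+C\varepsilon a_n\le a_n .$$
So all the $\mathcal E_n$ hold, and the bounds in (ii) follow.

Thus these bounds fail on a subset of $\mathcal G_c$ of measure at most $C\varepsilon$. Apply the Borel–Cantelli lemma along $\varepsilon=2^{-i}$, and take the union over rational $c$. ∎

## 5. Proof of Theorem A

Fix $\omega\in\Omega_*$, a weight $w$ and an admissible $P$. We work with $v=\chi w$, where $\chi(x)=1+x$. This weight is equivalent to $\langle j\rangle w_j$.

### 5.1. Removing strongly nonresonant terms

This step meets no small divisors, and we carry it out in the weight $w$. Let $\Pi$ project on the monomials with $|\omega\cdot\ell|\ge d$. If $T=\Pi T$, then
$$\|\mathcal L^{-1}T\|_r\le\|\mathcal L^{-1}T\|'_r\le\|T\|_r.\tag{10}$$

Put $\eta_k=10^{-3}4^{-k}$, $\delta_k=2^{-k-2}$ and $r_{k+1}=r_ke^{-2\delta_k}$. Choose $r_0$ with $\|P\|'_{r_0}\le\eta_0$. Starting from $P_0=P$, we construct real $P_k$ such that $\Pi P_k$ has only terms of order at least $2^k$, and
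$$\|\Pi P_k\|_{r_k}\le\eta_k,\qquad\|P_k\|'_{r_k}\le\eta_0+\sum_{i<k}\frac{2\eta_i}{\delta_i}.$$
The last bound is at most $17\eta_0<1/24$.

Suppose $P_k$ is given. By (2) and (10), the operator $T\mapsto\Pi\{\mathcal L^{-1}T,P_k\}$ has norm at most $1/2$ on the range of $\Pi$. A Neumann series therefore solves
$$T+\Pi\{\mathcal L^{-1}T,P_k\}=-\Pi P_k .$$
The solution is real, has only terms of order at least $2^k$, and satisfies $\|T\|_{r_k}\le2\eta_k$. Set
$$S_k=\mathcal L^{-1}T,\qquad U=\{S_k,D+P_k\},\qquad V=\sum_{n\ge1}\frac{\operatorname{ad}_{S_k}^nU}{(n+1)!},\qquad P_{k+1}=P_k+U+V .$$
Then $D+P_{k+1}=e^{\operatorname{ad}_{S_k}}(D+P_k)$ and $\Pi U=-\Pi P_k$. Hence $\Pi P_{k+1}=\Pi V$, which has only terms of order at least $2^{k+1}$.

By (2) and (10), $\|U\|_{r_k}\le3\eta_k$. Put $x=12\eta_k/\delta_k\le1/12$. By (3),
$$\|V\|_{r_ke^{-\delta_k}}\le3\eta_k\sum_{n\ge1}\frac{x^n}{n+1}\le3\eta_kx\le\eta_{k+1}.$$
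Consequently $\|U+V\|'_{r_{k+1}}\le4\eta_k/(e\delta_k)\le2\eta_k/\delta_k$. This closes the induction.

At the radius $\lim r_k>0$, the norms of the $S_k$ are summable, and $P_k$ converges to a real $w$-regular series $\tilde P$ with $\Pi\tilde P=0$. By (F2), $D+\tilde P$ is formally linearizable.

By Lemma 3, the same bounds hold in the weight $v$. Lemma 4(a) then conjugates $D+P$ to $D+\tilde P$ on a ball of $E_v$. It remains to conjugate $D+\tilde P$ to $D$.

### 5.2. The only loss of regularity

Every monomial of $\tilde P$ satisfies $|\omega\cdot\ell|<d$, and hence $|q(\ell)|\le d+|\ell|/2$. Since $|\ell|\le d+2$, we get $|\ell|+|q(\ell)|\le6d$. If $\ell\ne0$, then (4) gives
$$\rho_\chi(\mathfrak m)\le(d+1)\prod_{i\ge3}\langle m_i\rangle^{-1}\le2^{37d}\psi(\ell).$$
By Lemma 3,
$$\|\Pi_\ell\tilde P\|_{r,v}\le\psi(\ell)\,\|\tilde P\|_{2^{37}r,\,w}\quad(\ell\ne0),\qquad\|\Pi_0\tilde P\|_{r,v}\le\|\tilde P\|_{r,w}.$$

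From now on all norms use the weight $v$, and we reuse the symbols $P_k,S_k,r_k$ for a new iteration. Choose $\varepsilon$ as in Proposition 7(ii), smaller than an absolute constant fixed in Section 5.4. Then choose $r_1>0$ so small that
$$\|\Pi_\ell\tilde P\|_{r_1}\le\varepsilon^2\psi(\ell)=f_1(\ell)\quad(\ell\ne0),\qquad\|\Pi_0\tilde P\|_{r_1}\le\varepsilon^2.\tag{11}$$
Put $r_{k+1}=r_ke^{-1/k^2}$. These radii have a positive limit.

### 5.3. The formal iteration

Define formal series by $P_1=\tilde P$ and
$$S_k=-\mathcal L^{-1}\Pi_{N_k}P_k,\qquad D+P_{k+1}=e^{\operatorname{ad}_{S_k}}(D+P_k).$$
They are real because $N_k=-N_k$. Each $D+P_k$ is formally linearizable by (F2). With $Q_k$ given by (1),
$$P_{k+1}=\Pi_0P_k+\Pi_{R_k}P_k+Q_k.\tag{12}$$

We claim that, for each monomial $\mathfrak m$, the coefficient $(P_k)_{\mathfrak m}$ vanishes for all large $k$. We argue by induction on the order. There are finitely many ancestors of $\mathfrak m$, so for large $k$ the series $P_k$ vanishes at all of them. Then $(Q_k)_{\mathfrak m}=0$.

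If $\mathfrak m$ has a nonzero harmonic, that harmonic lies in $N_k$ for large $k$, and (12) gives $(P_{k+1})_{\mathfrak m}=0$. If $\mathfrak m$ has harmonic zero, Lemma 1 applies. This proves the claim.

Applying $\Pi_0$ to (12), we obtain two coefficientwise identities:
$$\Pi_0P_k=\Pi_0P_1+\sum_{1\le i<k}\Pi_0Q_i,\qquad\Pi_0P_k=-\sum_{i\ge k}\Pi_0Q_i.\tag{13}$$

### 5.4. Convergence

We prove by induction on $M\ge0$ that
$$\|\Pi_\ell P_k^{\le M}\|_{r_k}\le p_k(\ell)\qquad\text{for all }k\ge1\text{ and }\ell\in\Lambda.\tag{14}$$
The case $M=0$ is trivial. Assume (14) for $M-1$.

*The nonlinear terms.* By (5), $\|\Pi_\ell S_k^{\le M-1}\|_{r_k}\le2^{k+1}p_k(\ell)$. Every term of $Q_k$ is a bracket of at least two factors of positive order. So $Q_k^{\le M}$ depends only on $P_k^{\le M-1}$. Split each factor into harmonics and apply (3) with $\delta=k^{-2}$. For all $k$ and $\ell$ this gives
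$$\|\Pi_\ell Q_k^{\le M}\|_{r_{k+1}}\le\sum_{n\ge1}(6k^2\,2^{k+1})^n\,p_k^{*(n+1)}(\ell)=g_k(\ell).\tag{15}$$

*Nonzero harmonics.* For $\ell\ne0$, compare (12) with (7). By (11), (15) and induction on $k$, we get $\|\Pi_\ell P_k^{\le M}\|_{r_k}\le f_k(\ell)=p_k(\ell)$.

*The zero harmonic.* Put $Y_0=\Pi_0P_1^{\le M}$ and $Y_i=\Pi_0Q_i^{\le M}$ for $i\ge1$. By (11), (15) and Proposition 7(ii),
$$\|Y_i\|_{r_{i+1}}\le C\varepsilon^22^{-i}(i+1)^{-10}\qquad(i\ge0).$$
Fix $k$, and split $\Pi_0P_k^{\le M}$ according to the order $d$.

For $d\le k^2\log2$, we use the second identity in (13). If $i\ge k$, then $(r_k/r_{i+1})^d\le2^{i+1-k}$. So, at the radius $r_k$, this part has norm at most
$$C\varepsilon^22^{-k}\sum_{i\ge k}(i+1)^{-10}\le C\varepsilon^22^{-k}k^{-9}.$$

For $d>k^2\log2$, we use the first identity in (13). If $0\le i<k$, then
$$\log\frac{r_{i+1}}{r_k}=\sum_{h=i+1}^{k-1}\frac1{h^2}\ge\frac{k-i-1}{k(i+1)},\qquad\text{so}\qquad\Big(\frac{r_k}{r_{i+1}}\Big)^d\le2^{-(k-i-1)k/(i+1)}.$$
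This factor is always at most $2^{i+1-k}$. When $i+1\le k/2$, it is at most $2^{i+1-k}\,2^{-k/2}$. So this part has norm at most $C\varepsilon^22^{-k}(k^{-9}+2^{-k/2})$.

Altogether, $\|\Pi_0P_k^{\le M}\|_{r_k}\le C_*\varepsilon^22^{-k}k^{-9}$ with an absolute constant $C_*$. We require $\varepsilon\le1/C_*$. The bound is then at most $a_k=p_k(0)$, and (14) is proved.

Let $M\to\infty$ in (14) and sum over $\ell$. By Proposition 7(ii) and (5),
$$\|P_k\|_{r_k}\le2a_k\to0,\qquad\|S_k\|_{r_k}\le2^{k+2}a_k=4\varepsilon k^{-6}.$$
Lemma 4(a), applied at the radius $\lim r_k$, conjugates $D+\tilde P$ to $D$. Composing with the map of Section 5.1 and applying Lemma 4(b) proves Theorem A. ∎

## 6. Proof of Theorem B

**Lemma 8.** *For almost every $\omega$ and every $0\le\delta<1$, there is $L\ge3$ with the following property. For all $\eta,J_0>0$, there is $\ell\in\Lambda$ with entries in $\{-1,0,1\}$ such that*
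$$|\ell|=L,\qquad\pi(\ell)=0,\qquad\operatorname{supp}\ell\subset(J_0,\infty),\qquad0<|\omega\cdot\ell|\le\eta\prod_{i\in\operatorname{supp}\ell}i^{-\delta}.$$

*Proof.* Fix $n\ge2$, and let $J\ge n$ be an integer. For a set $I$ of $n$ integers in $(J,2J]$, put
$$a=\sum_{i\in I}i,\qquad t=\sum_{i,i'\in I,\ i<i'}ii',\qquad x=3nJ,$$
$$\ell_I=\sum_{i\in I}e_i-e_a+e_x-e_{x+1}-e_{x+t}+e_{x+t+1}.$$
These $n+5$ indices are distinct, and the last five exceed $2J$. Their product is at most $C_nJ^{n+7}$. A direct computation gives $\pi(\ell_I)=q(\ell_I)=0$.

Hence $\omega\cdot\ell_I$ is a sum of $n+5$ independent uniform variables on $[-\frac12,\frac12]$. Its density is symmetric, unimodal and bounded by $1$. For $0<\vartheta\le1$ it follows that
$$\frac{2\vartheta}{n+5}\le\mathbb P(|\omega\cdot\ell_I|\le\vartheta)\le2\vartheta .$$
If $I\ne I'$, each of $\ell_I,\ell_{I'}$ involves an index that the other does not. So both events occur with probability at most $4\vartheta^2$.

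Take $\vartheta=\binom Jn^{-1}$, and let $Z$ count the sets $I$ for which the event occurs. Then $\mathbb EZ\ge2/(n+5)$ and $\mathbb EZ^2\le6$. By Cauchy–Schwarz, $\mathbb P(Z>0)\ge c_n>0$, uniformly in $J$.

The event $Z>0$ depends only on the $\omega_j$ with $J<j\le C_nJ^2$. Along a sparse sequence of values of $J$ these events are independent. By the second Borel–Cantelli lemma, almost surely there are arbitrarily large $J$, and sets $I$, with $|\omega\cdot\ell_I|\le C_nJ^{-n}$.

Almost surely this holds for all $n$, and $\omega\cdot\ell\ne0$ for all $\ell\neq0$. Given $\delta$, choose $n$ with $\delta(n+7)<n$, and put $L=n+5$. ∎

**The construction.** Fix such an $\omega$ and an unbounded weight $w$. We choose harmonics $\ell_\nu$ and indices $j_\nu$ in the order $\ell_1,j_1,\ell_2,j_2,\dots$. Each choice uses only indices of larger modulus than all those used before.

Write $L_\nu=|\ell_\nu|$, $\lambda_\nu=\omega\cdot\ell_\nu$ and $t_\nu=1/(\nu(L_\nu+1))$. Lemma 8 allows us to require
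$$0<|\lambda_\nu|\le4^{-\nu}\,t_\nu^{L_\nu+1}\prod_{i\in\operatorname{supp}\ell_\nu}i^{-(1-1/\nu)}.\tag{16}$$
Put
$$M_\nu=\prod_{(\ell_\nu)_i=1}w_iu_i\prod_{(\ell_\nu)_i=-1}w_i\bar u_i,\qquad A_\nu=\frac{M_\nu+\bar M_\nu}{2^\nu\lambda_\nu},\qquad T_\nu=\mathcal LA_\nu=\frac{\mathrm i(M_\nu-\bar M_\nu)}{2^\nu}.$$
Let $G=\sum_\nu|u_{j_\nu}|^2A_\nu$, and define $P$ by $D+P=e^{\operatorname{ad}_G}D$. This Hamiltonian is real and formally linearizable. Different values of $\nu$ involve disjoint sets of variables, so
$$P=\sum_\nu P_\nu,\qquad P_\nu=\sum_{n\ge0}\frac{|u_{j_\nu}|^{2n+2}}{(n+1)!}\operatorname{ad}_{A_\nu}^nT_\nu .$$

**Regularity.** Let $F$ be homogeneous and independent of $u_j,\bar u_j$. On the set $\{y\ge0,\ |y|_w\le1\}$ we have $y_j\le1/w_j$ and $\hat F\le y\cdot\nabla\hat F\le[F]_w$. With the supremum taken over this set,
$$\big[\,|u_j|^{2n+2}F\,\big]_w\le(2n+2)\,w_j^{-2n}\sup\hat F+w_j^{-2n-2}[F]_w .$$
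For $n=0$ we use $\sup\hat T_\nu\le2^{1-\nu}$. For $n\ge1$ we use (3) with $\delta=1$. This gives
$$\|P_\nu\|_{1,w}\le2^{2-\nu}+w_{j_\nu}^{-2}[T_\nu]_w+3\|T_\nu\|_{e,w}\sum_{n\ge1}\big(6\,w_{j_\nu}^{-2}\|A_\nu\|_{e,w}\big)^n .$$
The polynomials $A_\nu,T_\nu$ are fixed before $j_\nu$ is chosen, and $w$ is unbounded. So we can choose $j_\nu$ with $\|P_\nu\|_{1,w}\le2^{3-\nu}$. Then $P$ is $(\omega,w)$-admissible.

**No linearization exists.** Let $0\le\delta<1$ and $v_j=\langle j\rangle^\delta w_j$. Suppose that $\Psi$ is a linearization on $h_v$, with $|\Psi|_v\le K$ on $B_r$. Put $j=j_\nu$, and let $\Psi_j$ be the $u_j$-component of $\Psi$. Differentiating along finitely supported linear orbits gives the identity of Taylor series
$$\{D,\Psi_j\}=-\mathrm i\omega_j\Psi_j-\mathrm i\,(\partial_{\bar u_j}P)\circ\Psi .$$
The lowest-degree term of $\partial_{\bar u_j}P$ is $u_jT_\nu$, and $\Psi$ is tangent to the identity. Hence the coefficient $c_\nu$ of $u_jM_\nu$ in $\Psi_j$ satisfies $-\mathrm i\lambda_\nu c_\nu=2^{-\nu}$.

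Consider the polydisc in the $L_\nu+1$ variables of $u_jM_\nu$, with radius $t_\nu/v_i$ in the variable of index $i$. It lies in $B_r$ once $1/\nu<r$, and $|\Psi_j|\le K/v_j$ on it. Cauchy's inequality gives
$$K\ge\frac{2^{-\nu}}{|\lambda_\nu|}\,t_\nu^{L_\nu+1}\prod_{i\in\operatorname{supp}\ell_\nu}i^{-\delta}.$$
By (16), the right side is at least $2^\nu$ once $1-1/\nu\ge\delta$. This is a contradiction for large $\nu$. ∎

## 7. Proof of Theorem C

In this section constants may depend on $\gamma$. For $k\ge0$, put $J_k=2^{k/4}$ and $\phi_k(x)=1+x/J_k$. Define weights by $w^{(0)}=w$ and $w^{(k+1)}=\phi_k^{30}w^{(k)}$.

**Lemma 9.** *There is a constant $C_1>0$ such that every monomial $\mathfrak m$ of harmonic $\ell\ne0$ and order $d<2^{k+1}$ satisfies*
$$\frac{\rho_{\phi_k}(\mathfrak m)^{30}}{|\omega\cdot\ell|}\le\Gamma_k:=\exp\big(C_1(k+1)2^{k/2}\big).$$

*Proof.* We may assume $|\omega\cdot\ell|<1$. Then $|q(\ell)|\le1+|\ell|/2$, and Lemma 5 gives $\langle m_1\rangle\le C4^kn_3^2$. Hence
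$$\phi_k(\langle m_2\rangle)\le\phi_k(\langle m_1\rangle)\le C8^k\phi_k(n_3)^2 .$$
In $\prod_j(1+\ell_j^2\langle j\rangle^2)$, the factors with $|j|\le J_k^2$ contribute at most $\exp(C(k+1)2^{k/2})$. For $|j|>J_k^2$,
$$1+\ell_j^2j^2\le|j|^{3|\ell_j|}\le\phi_k(|j|)^{6|\ell_j|}.$$
So (DC) gives
$$|\omega\cdot\ell|^{-1}\le e^{C(k+1)2^{k/2}}\,\phi_k(n_3)^{24}\prod_{i\ge3}\phi_k(n_i)^6 .$$
Multiplying by the thirtieth power of (4) proves the lemma. ∎

**The iteration.** Put $P_0=P$. Suppose that $P_k$ is real, has only terms of order at least $2^k$, and that $D+P_k$ is formally linearizable. Apply (1), with $\Pi$ the projection on the monomials of nonzero harmonic and order less than $2^{k+1}$. This defines $S_k$ and
$$P_{k+1}=\Pi_0P_k^{<2^{k+1}}+P_k^{\ge2^{k+1}}+Q_k .$$
The last two terms contain only orders at least $2^{k+1}$. The first term must vanish: otherwise a monomial of lowest order in it would contradict Lemma 1 for $D+P_{k+1}$. So $P_{k+1}$ has only terms of order at least $2^{k+1}$.

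Put $\delta_k=A2^{-k/4}$ and $r_{k+1}=r_ke^{-2\delta_k}$. Since $2^k\delta_k=A2^{3k/4}$, we can fix $A$ so large that
$$2e^{-2^{k+1}\delta_k}\le2^{-1/4}\,\Gamma_{k+1}^{-1}\qquad\text{for all }k\ge0.\tag{17}$$
Let $\eta_k=\|P_k\|_{r_k,w^{(k)}}$. We claim that $\eta_k\le\delta_k/(12\Gamma_k)$ for all $k$. For $k=0$ this holds if $r_0$ is small.

Assume the claim for $k$. Lemmas 3 and 9 give
$$\|S_k\|_{r_k,w^{(k+1)}}\le\Gamma_k\eta_k\le\delta_k/12 .$$
By (1) and (3), $\|P_{k+1}\|_{r_ke^{-\delta_k},\,w^{(k+1)}}\le2\eta_k$. Shrinking the radius to $r_{k+1}$ gives $\eta_{k+1}\le2e^{-2^{k+1}\delta_k}\eta_k$. By (17), the claim holds for $k+1$.

**The final weight.** Let $\Theta=\prod_{k\ge0}\phi_k^{30}$, let $\chi$ be any multiplier, and put $v=\chi\Theta w$. Then $v_j\ge\langle j\rangle$, and $v$ is obtained from each $w^{(k)}$ by a multiplier. By Lemma 3, at the radius $r=\lim r_k>0$ we have $\sum\|S_k\|_{r,v}<\infty$ and $\|P_k\|_{r,v}\to0$. Lemma 4 gives a canonical linearization on $h_v$.

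It remains to check that the weights in Theorem C are equivalent to weights of this form. Let $h=\log\Theta$. There are $4\log_2x+O(1)$ indices $k$ with $J_k\le x$, and $120/\log2<174$. Hence, for $x\ge1$,
$$h'(x)=\sum_k\frac{30}{x+J_k}\le\frac{174\log x+C}{x},\qquad-h''(x)=\sum_k\frac{30}{(x+J_k)^2}\le\frac{174\log x+C}{x^2}.$$
Let $g(x)$ be $90\log^2x$ or $\sigma x^\theta$. In both cases $g-h$ is increasing and concave on some interval $[x_0,\infty)$. Extend it to $[0,x_0]$ by its tangent line at $x_0$, and add a constant to make it nonnegative.

The resulting function is nonnegative, increasing and concave on $[0,\infty)$, so it is subadditive. Its exponential $\chi$ is therefore a multiplier, and $\chi\Theta$ is comparable to $e^g$ on $[1,\infty)$. This proves Theorem C. ∎
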